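\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{The Approximation Threshold of Min-Max Regret for Linear Objective Problems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
\keywords{min-max regret, interval uncertainty, polynomial hierarchy, hardness of approximation}

\usepackage{amsmath,amssymb}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\LOP}{\mathsf{LOP}}
\newcommand{\FPNP}{\mathsf{FP}^{\mathsf{NP}}}
\newcommand{\Reg}{\textsc{Interval Min-Max Regret}}
\newcommand{\EA}{\textsc{$\exists\forall$DNF-Sat}}
\newcommand{\rmax}{r_{\mathrm{max}}}
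\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\symd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Grüne, Orlin, and Wulf proved that min-max regret optimization under interval uncertainty is $\Sigma_2^p$-complete for every $\LOP$-complete nominal problem.
This class includes \textsc{Vertex Cover}, \textsc{TSP}, \textsc{Knapsack}, and \textsc{Steiner Tree}.
Their theorem concerns exact solutions, and it leaves open how much of the hardness survives approximation.
We strengthen it to an optimal inapproximability result under the same hypothesis.
Let $k$ be the number of elements with uncertain cost.
For every $\LOP$-complete problem and every $\delta>0$, it is $\Sigma_2^p$-hard to approximate the min-max regret within a factor of $2-k^{-1/2+\delta}$.
Both the constant $2$ and the exponent $1/2$ are best possible unless the polynomial hierarchy collapses:
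for every constant $\gamma$, we give a polynomial-time algorithm with an $\NP$ oracle that has ratio $2-\gamma/\sqrt{k}$.

We also treat nominal problems that can be solved in polynomial time, for which the best general guarantee has been the factor $2$ of Kasperski and Zieliński.
We improve this factor to $2-1/(5k)$, and we construct one such problem for which the factor $2-k^{-1/9}$ is $\NP$-hard.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Robust optimization asks for decisions that are good although the costs are not yet known when the decision is made.
One of its standard criteria is min-max regret, which compares a decision with the best decision in hindsight \cite{ABV09}.
For a family $\sol$ of feasible solutions and a set $C$ of linear cost functions, the task is to compute
$$
  \min_{S\in\sol}\ \max_{c\in C}\ \Bigl(c(S)-\min_{T\in\sol}c(T)\Bigr).
$$
We study interval uncertainty, where the cost of each element varies independently in a given interval.
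Optimizing over $\sol$ for one fixed cost function is called the \emph{nominal problem}.

\subparagraph*{Approximation and the second quantifier.}
If the nominal problem is $\NP$-hard, then the regret problem has two sources of difficulty.
The first is the nominal problem itself.
The second is the alternation between the decision maker and the adversary, which leads to the class $\Sigma_2^p$ \cite{Woe21}.
Ordinary approximation theory does not tell these apart.
If all intervals are single points, then the optimal regret is zero, so any finite ratio already requires an exact nominal solution.

To isolate the second source, we give the algorithm an $\NP$ oracle.
This models a method that may call an integer programming solver polynomially often.
The question of this paper is the following:
\emph{How well can the min-max regret be approximated if problems in $\NP$ can be solved for free?}

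\subparagraph*{Approximability of min-max regret.}
Kasperski and Zieliński \cite{KZ06} showed that an optimal solution for the midpoints of the intervals has at most twice the optimal regret.
Conde \cite{Con12} extended this argument to other uncertainty sets.
Chassein and Goerigk \cite{CG15} and Gilbert and Spanjaard \cite{GS17} gave better bounds that depend on the instance.
For $\NP$-hard nominal problems, Ganesh, Maggs, and Panigrahi \cite{GMP23} and recently Klasing, Mömke, and Naquin \cite{KMN26} obtained polynomial-time algorithms with a weaker, bicriteria guarantee.
We know of no general worst-case ratio below $2$, and of no earlier result that excludes a constant ratio below $2$ once the nominal problem can be solved exactly.

\subparagraph*{Solution-based complexity frameworks.}
The exact problem is better understood.
It was shown to be $\Sigma_2^p$-complete for knapsack by Deineko and Woeginger \cite{DW10}, and for maximum benefit set cover by Coco, Santos, and Noronha \cite{CSN22}.
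Grüne and Wulf \cite{GW25} replaced such individual proofs by a meta-theorem, using reductions that embed solutions element by element; see also \cite{GJOW26}.
The most general statement is due to Grüne, Orlin, and Wulf \cite{GOW26}.
They define the class $\LOP$ of linear objective problems, and prove that the interval min-max regret version of every $\LOP$-complete problem is $\Sigma_2^p$-complete.
The instances in their proof have optimal regret $n$ or $n+1$, where $n$ is the number of existential variables of a formula.
Their result is therefore compatible with an approximation scheme that uses an $\NP$ oracle.

\paragraph*{Contributions}

Let $k$ denote the number of elements whose interval is not a single point.
Our main result (\Cref{thm:main}) keeps the hypothesis of the meta-theorem in \cite{GOW26} and strengthens its conclusion:
\begin{quote}
  For every $\LOP$-complete nominal problem and every $\delta>0$, it is $\Sigma_2^p$-hard to approximate the interval min-max regret within a factor of $2-k^{-1/2+\delta}$.
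\end{quote}
In particular, every constant factor below $2$ is $\Sigma_2^p$-hard.
This applies to all problems in the compendium of \cite{GOW26}, among them \textsc{Vertex Cover}, \textsc{Dominating Set}, \textsc{Set Cover}, \textsc{Clique}, \textsc{TSP}, \textsc{Steiner Tree}, and \textsc{Knapsack}.
Unless the polynomial hierarchy collapses, polynomially many calls to an integer programming solver thus guarantee no better constant than a single call at the midpoint.

The lower-order term is optimal as well.
We show that a scenario generation algorithm reaches the ratio $2-\gamma/\sqrt k$ after polynomially many rounds, for every constant $\gamma$ (\Cref{cor:oracle}).
Under an exponential-time assumption for $\Sigma_2^p$, the constant $\gamma$ cannot be replaced by any function that tends to infinity (\Cref{thm:fine}).

Finally, we turn to nominal problems that can be solved in polynomial time.
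For all of them we improve the ratio $2$ of \cite{KZ06} to $2-1/(5k)$ (\Cref{thm:nominal}).
A general improvement by a constant is impossible unless $\PTIME=\NP$, because there is such a problem for which the ratio $2-k^{-1/9}$ is $\NP$-hard (\Cref{thm:tractable-hard}).

\subparagraph*{Relation to earlier techniques.}
The scaling step in our meta-reduction is taken from \cite{GW25,GOW26}; the new part is the gap instance to which it is applied.
That instance uses the small-bias code of Alon, Goldreich, Håstad, and Peralta \cite{AGHP92}.
Codes have been used for inapproximability in the polynomial hierarchy by Mossel and Umans \cite{MU02}, and for $1$-center problems by Abboud et al.\ \cite{ABCKS21}.
The closest gadget we know is that of Abbasi et al.\ \cite{Abb24}, who use balanced codewords and their complements for discrete clustering.
Scenario generation is a standard exact method \cite{IS95,MBMG07}; our contribution is its convergence bound, which rests on a rank argument of Alon \cite{Alo09}.
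\Cref{thm:nominal} uses the barycentric spanners of Awerbuch and Kleinberg \cite{AK08}.
\Cref{thm:tractable-hard} uses the idea of hiding witnesses in a list-decodable code, due to Kumar and Sivakumar \cite{KS99} and, for optimization oracles, to Dobzinski and Vondrák \cite{DV12}.

\paragraph*{Paper Organization}
\Cref{sec:preliminaries} fixes notation, and \Cref{sec:framework} recalls $\LOP$-completeness and describes the code.
\Cref{sec:regret} expresses regret through a distance between solutions.
\Cref{sec:sat} creates the gap for \textsc{Satisfiability}, and \Cref{sec:meta} transfers it to all $\LOP$-complete problems.
The matching algorithm is given in \Cref{sec:oracle}.
\Cref{sec:tractable} deals with tractable nominal problems, and \Cref{sec:conclusion} lists limitations and open questions.

\section{Preliminaries}
\label{sec:preliminaries}

\subparagraph*{Complexity.}
We write $\FPNP$ for the functions computable in polynomial time with an $\NP$ oracle, and $\PTIME^{\NP}$ for the corresponding languages.
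If $\Sigma_2^p=\PTIME^{\NP}$, then the polynomial hierarchy collapses.
The problem \EA{} asks whether $\exists X\,\forall Y:\psi(X,Y)$ holds for a given DNF formula $\psi$.
It is $\Sigma_2^p$-complete \cite{Sto76,Wra76}.
We always assume $n:=|X|\ge1$.

\subparagraph*{Boolean formulas.}
An assignment is identified with the set of literals that it makes true.
For a CNF formula $\Phi$, we let $\sol(\Phi)$ be the family of these sets over all satisfying assignments.

\subparagraph*{Sets and strings.}
For a real-valued function $c$ and a finite set $A$, let $c(A):=\sum_{u\in A}c(u)$.
The symmetric difference of $A$ and $B$ is $A\symd B$.
For $v,v'\in\bin^m$, we write $|v|$ for the number of ones, $\overline v$ for the bitwise complement, and $\dist(v,v')$ for the Hamming distance.
The \emph{radius} of a nonempty set $P\subseteq\bin^m$ is
$$
  \rad(P):=\min_{v\in P}\ \max_{v'\in P}\ \dist(v,v').
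$$
Note that the center must belong to $P$.
If $P$ is closed under complementation, then $\rad(P)=m$.

\section{Framework}
\label{sec:framework}

We need one property of $\LOP$-complete problems and one error-correcting code.

\subsection{Linear Objective Problems}

The following notions are from \cite{GOW26}.
An instance $I$ of a \emph{linear objective problem} $\Lambda$ determines a universe $\U(I)$, a family $\sol(I)$ of subsets of $\U(I)$, and weights $w:\U(I)\to\Z_{\ge0}$.
The universe can be listed, and membership in $\sol(I)$ can be tested, in polynomial time.
The problem has a sense, $\min$ or $\max$, and $\sol_{opt}(I)$ denotes the solutions that are optimal for $w$ in this sense.
In the decision version, the instance also contains a threshold, and the question is whether some solution is at least as good as the threshold.
These decision problems form the class $\LOP$.
An instance is \emph{tight} if it is feasible and its threshold equals its optimal value.

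\begin{definition}[$\LOP$-completeness, from \cite{GOW26}]
\label{def:complete}
A \emph{tight solution-embedding reduction} is a polynomial-time many-one reduction $g$ between two problems in $\LOP$, together with injections $f_I:\U(I)\to\U(g(I))$ that are uniformly computable in polynomial time.
For every tight instance $I$, it is required that $g(I)$ is tight and that
$$
  \{f_I^{-1}(S):S\in\sol_{opt}(g(I))\}=\sol_{opt}(I).
$$
A problem in $\LOP$ is \emph{$\LOP$-complete} if every problem in $\LOP$ has such a reduction to it.
\end{definition}

\begin{lemma}[from \cite{GOW26}]
\label{lem:embedding}
Let $\Lambda$ be $\LOP$-complete.
Given a satisfiable CNF formula $\Phi$, one can compute in polynomial time an instance $I$ of $\Lambda$ and an injection $f$ from the literals of $\Phi$ to $\U(I)$ such that
$\{f^{-1}(S):S\in\sol_{opt}(I)\}=\sol(\Phi)$.
\end{lemma}
\begin{proof}
\textsc{Satisfiability} is in $\LOP$ if we take the literals as universe, all weights $0$, and threshold $0$.
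A satisfiable formula is then a tight instance, and all its solutions are optimal.
Now apply \Cref{def:complete}.
\end{proof}

\subsection{A Balanced Code}
\label{sec:code}

We use the concatenation of a Reed--Solomon code with a Hadamard code \cite{AGHP92}.
Let $n,\ell,t$ be positive integers, and put $q:=2^\ell$ and $m:=q^2$.
We call the triple $(n,\ell,t)$ \emph{admissible} if $n\le\ell t$ and $t<q$.
Identify the additive group of $\F_q$ with $\F_2^\ell$, and let $\langle\cdot,\cdot\rangle$ be the standard inner product over $\F_2$.
For a polynomial $Q\in\F_q[Z]$, define the string $E(Q)\in\bin^m$, with positions indexed by $\F_q\times\F_q$, by
$$
  E(Q)_{\alpha,\beta}:=\langle Q(\alpha),\beta\rangle .
$$
Given $a\in\bin^n$, pad it with zeros to length $\ell t$ and cut it into $a^{(0)},\dots,a^{(t-1)}\in\F_q$.
The codeword of $a$ is
$$
  e(a):=E(Q_a),\qquad\text{where } Q_a:=Z^t+\sum_{i=0}^{t-1}a^{(i)}Z^i .
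$$
The map $e$ is affine over $\F_2$, and its coefficients can be computed in time polynomial in $q$.

\begin{lemma}
\label{lem:code}
Let $(n,\ell,t)$ be admissible, and let $a\neq a'$.
Then $|e(a)|$ and $\dist(e(a),e(a'))$ both lie between $(m-tq)/2$ and $m/2$.
In particular, $e$ is injective.
\end{lemma}
\begin{proof}
Let $Q\ne0$ have degree at most $t$.
If $Q(\alpha)\neq0$, then $\langle Q(\alpha),\beta\rangle=1$ for exactly $q/2$ values of $\beta$, and if $Q(\alpha)=0$, then for none.
Since $Q$ has at most $t$ roots, $(q-t)q/2\le|E(Q)|\le q^2/2$.
Apply this to $Q_a$ and to $Q_a-Q_{a'}$, using that $E$ is additive.
\end{proof}

\section{Min-Max Regret Problems with Interval Uncertainty}
\label{sec:regret}

\begin{definition}[Min-Max Regret Problem with Interval Uncertainty]
Let $\Lambda$ be a linear objective problem.
An instance of \Reg-$\Lambda$ consists of an instance $I$ of $\Lambda$ and integers $\underline c_u\le\overline c_u$ for $u\in\U(I)$.
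Let $C$ be the set of \emph{scenarios}, that is, of real functions $c$ with $\underline c_u\le c(u)\le\overline c_u$ for all $u$.
For $S,T\in\sol(I)$, put
$$
  \Delta(S,T):=\max_{c\in C}\bigl(c(S)-c(T)\bigr)
  \qquad\text{or}\qquad
  \Delta(S,T):=\max_{c\in C}\bigl(c(T)-c(S)\bigr),
$$
for the sense $\min$ or $\max$, respectively.
The \emph{maximum regret} of $S$ is $\rmax(S):=\max_{T\in\sol(I)}\Delta(S,T)$, and the goal is to find a solution attaining $\OPT:=\min_{S\in\sol(I)}\rmax(S)$.
\end{definition}

Let $K:=\{u:\underline c_u<\overline c_u\}$ be the set of \emph{uncertain elements}, and let $k:=|K|$.
We assume $\sol(I)\ne\emptyset$ and $k\ge1$; for $k=0$ the problem is the nominal one.
An algorithm has \emph{ratio} $\alpha(k)$ if it always returns a solution $S$ with $\rmax(S)\le\max\{1,\alpha(k)\}\cdot\OPT$.
For a complexity class $\mathcal K$, the problem is \emph{$\mathcal K$-hard to approximate within $\alpha(k)$} if, given an instance and an integer $t_R>0$, it is $\mathcal K$-hard to distinguish $\OPT\le t_R$ from $\OPT>\alpha(k)\,t_R$.

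\subparagraph*{Regret as a distance.}
Let $\mu(u):=(\underline c_u+\overline c_u)/2$ and $\rho(u):=(\overline c_u-\underline c_u)/2$.
A \emph{midpoint solution} is a solution that is optimal for $\mu$; let $\mu^*$ be its value.
We define
$$
  p(S):=|\mu(S)-\mu^*|,\qquad d(S,T):=\rho(S\symd T).
$$
The next lemma collects well-known facts.
Its last statement is the theorem of \cite{KZ06}.

\begin{lemma}
\label{lem:geometry}
The following holds for both senses and all $S,S',T\in\sol(I)$.
\begin{enumerate}
  \item $\Delta(S,T)=p(S)-p(T)+d(S,T)$.
  \item $\Delta(S,T)\le\Delta(S,S')+\Delta(S',T)$, and hence $\rmax(S)\le\Delta(S,S')+\rmax(S')$.
  \item Every midpoint solution $S_1$ satisfies $\rmax(S_1)\le2\,\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the sense $\min$, the worst scenario takes the upper bounds on $S$ and the lower bounds outside $S$.
This gives $\Delta(S,T)=\mu(S)-\mu(T)+\rho(S\symd T)$.
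For the sense $\max$, the roles of the bounds are exchanged and $\mu$ changes its sign.
This proves Statement~1, and Statement~2 follows from the triangle inequality for $d$.
Finally, let $S^*$ attain $\OPT$.
Since $p(S_1)=0\le p(S^*)$, we have $\Delta(S_1,S^*)\le\Delta(S^*,S_1)\le\OPT$.
Statement~2 now gives Statement~3.
\end{proof}

The worst scenario in this proof does not depend on $T$.
Hence one call to a nominal solver computes $\rmax(S)$ and a solution $T$ attaining it.

\section{The Radius of Satisfying Assignments}
\label{sec:sat}

By \Cref{lem:geometry}, min-max regret becomes a radius problem when all relevant solutions have the same midpoint cost.
We therefore first create a gap for the radius.
For a CNF formula $\Phi$ with designated variables $V=(v_1,\dots,v_m)$, let $P(\Phi)\subseteq\bin^m$ be the set of restrictions to $V$ of the satisfying assignments.

The idea is to represent each choice $a$ of the existential player by the codeword $e(a)$.
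If the universal player can refute $a$, then we also admit the complement of $e(a)$.
This complement is at distance $m$ from $e(a)$, but only at distance about $m/2$ from every other codeword.
A refutation of $a$ thus doubles the regret of $a$ and has almost no effect on the other choices.

\begin{lemma}
\label{lem:radius}
Let $\psi(X,Y)$ be an instance of \EA{} with $|X|=n$, and let $(n,\ell,t)$ be admissible.
In time polynomial in $|\psi|$ and $q=2^\ell$, one can construct a satisfiable CNF formula $\Phi$ with $m=q^2$ designated variables such that
\begin{enumerate}
  \item $\rad(P(\Phi))\le(m+tq)/2$ if $\psi$ is a yes-instance, and
  \item $\rad(P(\Phi))=m$ if $\psi$ is a no-instance.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $a\in\bin^n$ \emph{refutable} if $\psi(a,b)=0$ for some assignment $b$ of $Y$.

\proofsubparagraph*{Construction.}
Write $\neg\psi$ as a CNF formula, and add a new variable $z$ positively to each of its clauses.
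For every position $j$ of the code, introduce a variable $v_j$ and the constraint
$$
  v_j=e(X)_j\oplus z\oplus1 .
$$
Since $e$ is affine, this is a parity constraint on at most $n+2$ variables.
We express it by $O(n)$ clauses, using auxiliary variables for the partial sums.
Let $\Phi$ be the conjunction of all these clauses.

If $z=1$, then $X$ can take any value $a$, and $V$ takes the value $e(a)$.
If $z=0$, then $X$ can take exactly the refutable values $a$, and $V$ takes the value $\overline{e(a)}$.
Hence $\Phi$ is satisfiable, and
$$
  P(\Phi)=\{e(a):a\in\bin^n\}\ \cup\ \{\overline{e(a)}:a\text{ is refutable}\}.
$$

\proofsubparagraph*{Correctness.}
In a yes-instance, some $a$ is not refutable.
By \Cref{lem:code}, every codeword is within distance $m/2$ of $e(a)$.
Every refutable $a'$ differs from $a$, so
$$
  \dist\bigl(e(a),\overline{e(a')}\bigr)=m-\dist(e(a),e(a'))\le(m+tq)/2 .
$$
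Thus $e(a)$ is a center as required.
In a no-instance, every $a$ is refutable.
Then $P(\Phi)$ is closed under complementation and has radius $m$.
\end{proof}

\section{Inapproximability of Min-Max Regret based on Complete Problems}
\label{sec:meta}

We can now state our meta-theorem.
It covers minimization and maximization problems at once.

\begin{theorem}
\label{thm:main}
Let $\Lambda$ be $\LOP$-complete, and fix $\delta\in(0,1/2)$ and $\varepsilon\in(0,1)$.
Then \Reg-$\Lambda$ is $\Sigma_2^p$-hard to approximate within $2-k^{-1/2+\delta}$, and also within $2-\varepsilon$.
This holds even if all intervals are non-negative and have length at most $1$.
\end{theorem}

As in \cite{GOW26}, we add a large multiple of the nominal weights to the costs, which confines both players to $\sol_{opt}(I)$.
All these solutions have the same midpoint cost, so the regret equals the radius from \Cref{sec:sat}.
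We state the reduction with free parameters, because we use it twice.

\begin{lemma}
\label{lem:gap}
Let $\Lambda$ be $\LOP$-complete.
Let $\psi(X,Y)$ be an instance of \EA{} with $|X|=n$, and let $(n,\ell,t)$ be admissible.
In time polynomial in $|\psi|$ and $q=2^\ell$, one can construct an instance of \Reg-$\Lambda$ with $k=2q^2$ and with non-negative intervals of length at most $1$, and an integer $t_R>0$, such that
\begin{enumerate}
  \item $\OPT\le t_R$ if $\psi$ is a yes-instance,
  \item $\OPT=k/2$ if $\psi$ is a no-instance, and
  \item $k/2>(2-3t/\sqrt k)\,t_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the formula of \Cref{lem:radius}.
Apply \Cref{lem:embedding} to $\Phi$ to obtain an instance $I$ with weights $w$ and an injection $f$.

\proofsubparagraph*{Construction.}
Let $K:=\{f(v_j),f(\overline v_j):1\le j\le m\}$ and $M:=2m$.
An element $u\in K$ receives the interval $[Mw(u),\,Mw(u)+1]$.
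Every other element receives the fixed cost $Mw(u)$.
Thus $k=2m=2q^2$.
Let $t_R:=(m+tq)/2$, which is an integer because $q$ is even.

\proofsubparagraph*{The Regret.}
For $S\in\sol_{opt}(I)$, let $\pi(S)\in\bin^m$ be the restriction of the assignment $f^{-1}(S)$ to $V$.
By \Cref{lem:embedding}, $\pi$ maps $\sol_{opt}(I)$ onto $P(\Phi)$.

\begin{claim}
\label{claim:penalty}
We have $p(S)=0$ for $S\in\sol_{opt}(I)$, and $p(T)\ge3m/2$ for $T\in\sol(I)\setminus\sol_{opt}(I)$.
\end{claim}
\begin{claimproof}
Every solution $T$ has $\mu(T)=Mw(T)+|T\cap K|/2$, and the second term lies in $[0,m]$.
A solution in $\sol_{opt}(I)$ contains exactly one of $f(v_j)$ and $f(\overline v_j)$ for each $j$, so its second term is $m/2$.
Hence all these solutions have the same midpoint cost.
Any other solution is worse by at least $1$ with respect to $w$, and therefore worse by at least $M-m/2=3m/2$ with respect to $\mu$.
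\end{claimproof}

\begin{claim}
\label{claim:radius}
$\OPT=\rad(P(\Phi))$.
\end{claim}
\begin{claimproof}
We have $\rho=1/2$ on $K$ and $\rho=0$ elsewhere, so $d\le m$ everywhere.
Let $S,S'\in\sol_{opt}(I)$ and $T\in\sol(I)\setminus\sol_{opt}(I)$.
Each position in which $\pi(S)$ and $\pi(S')$ differ contributes two elements to $(S\symd S')\cap K$.
By \Cref{lem:geometry} and \Cref{claim:penalty},
$$
  \Delta(S,S')=\dist(\pi(S),\pi(S')),\qquad \Delta(S,T)\le-m/2,\qquad \Delta(T,S)\ge3m/2 .
$$
It follows that $\rmax(S)=\max_{v\in P(\Phi)}\dist(\pi(S),v)\le m$, whereas $\rmax(T)>m$.
Minimizing over all solutions proves the claim.
\end{claimproof}

\proofsubparagraph*{Correctness.}
Statements 1 and 2 follow from \Cref{claim:radius} and \Cref{lem:radius}.
For Statement~3, we use $\sqrt k=\sqrt2\,q$ and obtain
$$
  \frac{k/2}{t_R}=\frac{2}{1+t/q}>2-\frac{2t}{q}>2-\frac{3t}{\sqrt k}. \qedhere
$$
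\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Fix an integer $j\ge1/(2\delta)$.
Apply \Cref{lem:gap} with $t:=n$, and with $q$ the least power of two that is at least $(3n)^j$ and at least $3n/\varepsilon$.
These parameters are admissible, and $q$ is polynomial in $n$.
We have $k^\delta\ge q^{2\delta}\ge3n$, so $3t/\sqrt k\le k^{-1/2+\delta}$.
We also have $3t/\sqrt k\le3n/q\le\varepsilon$.
\end{proof}

Hardness of approximation implies hardness of the decision problem, so \Cref{thm:main} contains the hardness theorem of \cite{GOW26}.
It has the following algorithmic consequences.

\begin{corollary}
\label{cor:consequences}
Let $\Lambda$, $\delta$, and $\varepsilon$ be as in \Cref{thm:main}.
\begin{enumerate}
  \item If \Reg-$\Lambda$ has an $\FPNP$ algorithm with ratio $2-k^{-1/2+\delta}$ or $2-\varepsilon$, then $\Sigma_2^p=\PTIME^{\NP}$.
  \item If one can compute in polynomial time, for every instance, a mixed-integer linear program whose minimum lies between $\OPT$ and $(2-\varepsilon)\OPT$, then $\Sigma_2^p=\NP$.
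\end{enumerate}
\end{corollary}
\begin{proof}
For Statement~1, run the algorithm on the instance constructed above, and let $S$ be its output.
By \Cref{lem:gap}, $\psi$ is a yes-instance if and only if $\rmax(S)<k/2$.
One more oracle call decides this.
For Statement~2, we may assume that $\varepsilon$ is rational.
Then $\psi$ is a yes-instance if and only if the program has a feasible point of value at most $(2-\varepsilon)t_R$, which is a question in $\NP$.
\end{proof}

A stronger assumption removes the remaining factor $k^\delta$.
The assumption is that the conclusion of the next theorem is false, which is an analogue of the Exponential Time Hypothesis for the second level.

\begin{theorem}
\label{thm:fine}
Let $\Lambda$ be $\LOP$-complete, and let $\gamma(k)\to\infty$.
Suppose that \Reg-$\Lambda$ has an $\FPNP$ algorithm with ratio $2-\gamma(k)/\sqrt k$.
Then, for every $\eta>0$, \EA{} with $n$ existential variables can be decided in time $2^{\eta n}|\psi|^{O(1)}$ with an $\NP$ oracle.
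\end{theorem}
\begin{proof}
Fix a positive integer $t$, and let $\ell:=\lceil n/t\rceil$ and $k=2q^2$.
There is an $n_0$, depending on $t$, such that for $n\ge n_0$ the parameters are admissible, $\gamma(k)\ge3t$, and $3t\le\sqrt k$.
For such $n$, \Cref{lem:gap} and the test in \Cref{cor:consequences} decide $\psi$ in time $(q|\psi|)^b$, where $b$ does not depend on $t$.
Since $q\le2^{n/t+1}$, it suffices to choose $t\ge b/\eta$.
For $n<n_0$, we ask the oracle about each of the $2^n$ assignments of $X$.
\end{proof}

\section{Approximating Min-Max Regret with an Oracle}
\label{sec:oracle}

In this section, $\Lambda$ is an arbitrary linear objective problem.
We show that the exponent in \Cref{thm:main} cannot be improved.
Consider the following form of scenario generation.
\begin{enumerate}
  \item Let $S_1$ be a midpoint solution.
  \item In round $i$, find a solution $T_i$ with $\Delta(S_i,T_i)=\rmax(S_i)$.
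  Then let $S_{i+1}$ be a solution $S$ that minimizes $\max\{\Delta(S,T):T\in\{S_1,T_1,\dots,S_i,T_i\}\}$.
  \item After $N$ rounds, return a solution of least maximum regret among $S_1,\dots,S_N$.
\end{enumerate}
Each step optimizes a polynomial-time computable integer or half-integer function over $\sol(I)$.
By binary search and prefix search, this takes polynomial time with an $\NP$ oracle.
Note that we add the earlier candidates $S_i$ as constraints, and not only the responses $T_i$.

\begin{theorem}
\label{thm:oracle}
For every integer $s$ with $1\le s\le k+1$, the algorithm with $N=2(k+1)^s$ rounds has ratio
$$
  2-\frac15\sqrt{\frac{s}{k+1}} .
$$
\end{theorem}

The proof shows that the candidates are almost equidistant as long as all of them are bad.
The instances of \Cref{sec:sat} consist of exactly such a configuration.
In dimension $k$, it cannot be large if the error is of order $1/\sqrt k$.
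This follows from an argument of Alon \cite{Alo09}, which we repeat to obtain explicit constants.

\begin{lemma}[after \cite{Alo09}]
\label{lem:rank}
Let $1\le s\le D$ be integers.
Let $A$ be a real symmetric $N\times N$ matrix of rank at most $D$, with $A_{ii}=1$ and $A_{ij}^2\le s/(11D)$ for $i\ne j$.
Then $N<2D^s$.
\end{lemma}
\begin{proof}
Define $G$ by $G_{ij}:=A_{ij}^s$.
The rows of $A$ lie in the span of $D$ vectors, so the rows of $G$ lie in the span of the entrywise products of $s$ of these vectors.
Hence the rank of $G$ is at most $L:=\binom{D+s-1}{s}$.
We have $L\le D^s$ and $L\le(2\mathrm eD/s)^s$, where $\mathrm e$ is Euler's number.
For $i\neq j$, this gives $L\,G_{ij}^2\le(2\mathrm e/11)^s<1/2$.
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $G$ yields
$$
  N^2=(\tr G)^2\le L\tr(G^2)=L\sum_{i,j}G_{ij}^2\le LN+\frac{N(N-1)}2 .
$$
Therefore $N\le2L-1<2D^s$.
\end{proof}

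\begin{proof}[Proof of \Cref{thm:oracle}]
Write $R:=\OPT$ and $\varepsilon:=\frac15\sqrt{s/(k+1)}$.
If $R=0$, then $S_1$ is optimal by \Cref{lem:geometry}.
So let $R>0$, and suppose that $\rmax(S_i)>(2-\varepsilon)R$ for all $i\le N$.

\begin{claim}
\label{claim:equidistant}
For $1\le i<j\le N$, we have $|d(S_i,S_j)-R|\le3\varepsilon R/2$.
\end{claim}
\begin{claimproof}
An optimal solution has value at most $R$ in the minimization that defines $S_j$.
Hence $\Delta(S_j,S_i)\le R$ and $\Delta(S_j,T_i)\le R$.
By the triangle inequality,
$$
  \Delta(S_i,S_j)\ge\Delta(S_i,T_i)-\Delta(S_j,T_i)>(1-\varepsilon)R .
$$
For $i=1$, these bounds give $2p(S_j)=\Delta(S_j,S_1)-\Delta(S_1,S_j)<\varepsilon R$.
Thus $0\le p\le\varepsilon R/2$ on all candidates.
Consequently,
\begin{align*}
  d(S_i,S_j)&=\Delta(S_j,S_i)-p(S_j)+p(S_i)\le R+\varepsilon R/2,\\
  d(S_i,S_j)&=\Delta(S_i,S_j)-p(S_i)+p(S_j)\ge R-3\varepsilon R/2 ,
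\end{align*}
as claimed.
\end{claimproof}

Define the symmetric matrix $A_{ij}:=1-d(S_i,S_j)/R$.
Its diagonal entries are $1$.
By \Cref{claim:equidistant}, its other entries satisfy
$$
  A_{ij}^2\le\frac{9s}{100(k+1)}\le\frac{s}{11(k+1)} .
$$
For fixed $i$, the value $d(S_i,S_j)$ is an affine function of the characteristic vector of $S_j\cap K$.
So every row of $A$ is a combination of the all-ones vector and the $k$ vectors $(\mathbf 1[u\in S_j])_{j\le N}$ for $u\in K$.
Hence $A$ has rank at most $k+1$.
\Cref{lem:rank} gives $N<2(k+1)^s$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:oracle}
For every linear objective problem $\Lambda$ and every constant $\gamma>0$, \Reg-$\Lambda$ has an $\FPNP$ algorithm with ratio $2-\gamma/\sqrt k$.
\end{corollary}
\begin{proof}
Let $s:=\lceil50\gamma^2\rceil$.
If $s\le k+1$, apply \Cref{thm:oracle} and use $k+1\le2k$.
Otherwise $k$ is bounded by a constant, and we solve the instance exactly.
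By \Cref{lem:geometry}, $\rmax(S)-p(S)$ depends only on $S\cap K$.
For each of the $2^k$ possible intersections, we use the oracle to find a solution minimizing $p$, if there is one.
The best of these solutions is optimal.
\end{proof}

\section{Min-Max Regret based on Tractable Problems}
\label{sec:tractable}

The algorithm of \Cref{sec:oracle} needs more than a nominal solver, since it optimizes a maximum of several linear functions.
We now ask what a nominal solver alone can achieve.

\subsection{Improving on the Midpoint}

\begin{theorem}
\label{thm:nominal}
For every linear objective problem $\Lambda$, \Reg-$\Lambda$ has a deterministic polynomial-time algorithm with ratio $2-1/(5k)$ that makes $O(k^2\log(2k))$ calls to an exact nominal solver.
Each call uses a rational scenario from $C$.
\end{theorem}

In particular, the algorithm runs in polynomial time for shortest path with non-negative intervals, for spanning tree, and for assignment.

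The idea is as follows.
A solution $S$ with small $p(S)$ and regret close to $2\,\OPT$ is at distance about $\OPT$ from an optimal solution $S^*$.
The distance to $S^*$ is an affine function that vanishes at $S^*$.
It therefore cannot be nearly constant on a set of solutions that spans $S^*$ with small coefficients.
We find such a set by the exchange method of \cite{AK08}, with a scaling that keeps all queries inside $C$.

\begin{proof}
Negating all scenarios exchanges the two senses, so assume that the sense is $\min$.
Compute a midpoint solution $S_1$ and $R_1:=\rmax(S_1)$.
If $R_1=0$, return $S_1$.
Otherwise let $\tau:=R_1/(8k)$.
For a solution $S$, define vectors $x(S),b(S)\in\mathbb Q^K$ by
$$
  x(S)_u:=\rho(u)\cdot\mathbf 1[u\in S\symd S_1],\qquad b(S):=\frac{x(S)}{\tau+p(S)} .
$$
We have $\|x(S)\|_1=d(S_1,S)=\Delta(S_1,S)+p(S)\le R_1+p(S)$, and thus $\|b(S)\|_1\le8k$.

\proofsubparagraph*{The Algorithm.}
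We maintain an invertible $k\times k$ matrix $B$, initially the identity.
Each column is either a unit vector or a vector $b(S)$, in which case we store $S$.
Let $y_1,\dots,y_k$ be the rows of $B^{-1}$.
As long as there are an index $i$ and a vector $b$ of one of these two kinds with $|y_i\cdot b|>2$, we replace column $i$ by $b$.
At the end, we return a solution of least maximum regret among $S_1$ and the solutions stored in $B$.

\proofsubparagraph*{Running Time.}
A replacement multiplies $|\det B|$ by $|y_i\cdot b|>2$.
By Hadamard's inequality, $|\det B|\le(8k)^k$.
So there are at most $k\log_2(8k)$ replacements, and all numbers have polynomial length.

To find a replacement, we first try the unit vectors.
If none works, then each of the $2k$ vectors $y=\pm y_i/2$ lies in $[-1,1]^K$.
It remains to decide whether $p(S)-y\cdot x(S)<-\tau$ for one of these $y$ and some solution $S$.
Up to an additive constant, the left-hand side equals $c(S)$, where
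$$
  c(u):=\begin{cases}
    \mu(u)-y_u\rho(u)&\text{if } u\in K\setminus S_1,\\
    \mu(u)+y_u\rho(u)&\text{if } u\in K\cap S_1,\\
    \mu(u)&\text{if } u\notin K.
  \end{cases}
$$
This is a scenario in $C$.
Hence $2k$ calls to the solver find a replacement or show that none exists.

\proofsubparagraph*{Correctness.}
Let $R:=\OPT$, let $S^*$ attain it, and write $p^*:=p(S^*)$ and $d^*:=d(S_1,S^*)$.
Let $R'$ be the maximum regret of the returned solution.
We show that $R'<2R-\tau$.

Suppose not, and let $S$ be $S_1$ or a stored solution.
Then $\Delta(S,S^*)\ge\rmax(S)-R\ge R-\tau$ by \Cref{lem:geometry}, and $\Delta(S^*,S)\le R$.
This means that
$$
  R-\tau+p^*-p(S)\ \le\ d(S,S^*)\ \le\ R-p^*+p(S).
$$
For $S=S_1$, we obtain $R-\tau+p^*\le d^*\le R-p^*$, and in particular $p^*\le\tau/2$.
Comparing the two chains of inequalities gives $|d^*-d(S,S^*)|\le\tau+p(S)$.

Define $y^*\in\{-1,1\}^K$ by $y^*_u=1$ if and only if $u\in S^*\symd S_1$.
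Checking each element separately shows that $y^*\cdot x(T)=d^*-d(T,S^*)$ for every solution $T$.
Thus $|y^*\cdot b|\le1$ for every column $b$ of $B$, including the unit vectors.
Since the algorithm has stopped, the coefficients $y_i\cdot b(S^*)$ of $b(S^*)$ in the basis $B$ have absolute value at most $2$.
Therefore
$$
  \frac{d^*}{\tau+p^*}=y^*\cdot b(S^*)\le2k .
$$
It follows that $d^*\le3k\tau$, and that
$$
  R\le d^*+\tau-p^*\le(2k+1)\tau+(2k-1)p^*\le\bigl(3k+\tfrac12\bigr)\tau<4k\tau=R_1/2 .
$$
This contradicts $R_1\le2R$.

Hence $R'<2R-\tau$.
Since $\tau=R_1/(8k)\ge R'/(8k)$, we conclude that
$$
  R'<\Bigl(2-\frac{2}{8k+1}\Bigr)R\le\Bigl(2-\frac1{5k}\Bigr)R . \qedhere
$$
\end{proof}

\subsection{A Tractable Problem with Threshold Two}

No general algorithm can turn the gain in \Cref{thm:nominal} into a constant, unless $\PTIME=\NP$.

\begin{theorem}
\label{thm:tractable-hard}
There is a linear objective problem $\Lambda_0$ with the following properties.
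\begin{enumerate}
  \item Its nominal problem can be solved in polynomial time for arbitrary rational costs.
  \item \Reg-$\Lambda_0$ is $\NP$-hard to approximate within $2-k^{-1/9}$, and within every constant factor below $2$, even if all intervals are $[0,1]$.
\end{enumerate}
\end{theorem}

The feasible solutions will be two small antipodal Hamming balls, together with the codewords of the satisfying assignments of a formula.
Any such codeword is a good center.
A linear objective, however, prefers a codeword to both balls only if it is correlated with that codeword, and then the codeword can be found by list decoding.

We use the theorem of Guruswami and Sudan \cite{GS99} in the following form.
Given a set $L\subseteq\F_q\times\F_q$ and $n\ge1$, one can list, in time polynomial in $q$ and $n$, all polynomials $Q$ of degree at most $n$ for which more than $\sqrt{n|L|}$ values $\alpha$ satisfy $(\alpha,Q(\alpha))\in L$.
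Its combination with Parseval's identity below is the usual way to decode our code \cite{GS00}.

\begin{proof}
An instance of $\Lambda_0$ is a CNF formula $\varphi$ with $n\ge1$ variables, together with weights; the sense is $\min$.

\proofsubparagraph*{Construction.}
Let $\lambda$ be the least power of two with $\lambda\ge2^{35}n^2$, and let $q$ be the least power of two with $q\ge16n\lambda^4$.
We use the code of \Cref{sec:code} with $t=n$ and $m=q^2$.
Put $h:=m/\lambda$ and
$$
  P_0:=\{v\in\bin^m:|v|\le h\text{ or }|v|\ge m-h\},\qquad
  P:=P_0\cup\{e(a):a\text{ satisfies }\varphi\}.
$$
The universe consists of all pairs $(j,b)$, where $j$ is a position of the code and $b\in\bin$.
The solutions are the sets $S_v:=\{(j,v_j):j\text{ a position}\}$ for $v\in P$.
Since $e$ is affine and injective, membership in $P$ can be tested in polynomial time by linear algebra.

\proofsubparagraph*{The Nominal Problem.}
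Let $c$ be a cost function.
Put $g_j:=(c(j,1)-c(j,0))/2$ and $\chi(v)_j:=(-1)^{v_j}$.
Minimizing $c(S_v)$ is the same as maximizing $g\cdot\chi(v)$.
Over $P_0$, we do this by sorting, separately for each allowed value of $|v|$.
It remains to list all codewords that are strictly better than every string in $P_0$.

Let $H$ consist of $h$ positions with the largest values $|g_j|$.
Put $\theta:=\min_{j\in H}|g_j|$ and $G:=\sum_{j\in H}|g_j|$.
Consider the two strings that are constant outside $H$ and on $H$ satisfy $g_j\chi(v)_j=|g_j|$, with ties broken arbitrarily.
Both lie in $P_0$, and the average of their values is $G$.
So the maximum over $P_0$ is at least $G$.
If $\theta=0$, then $g$ vanishes outside $H$, no string has a value above $G$, and we are done.

Otherwise, let $g'$ arise from $g/\theta$ by truncating each entry to $[-1,1]$.
Then $\|g-\theta g'\|_1=G-\theta h$.
Hence every codeword with $g\cdot\chi(e(a))>G$ satisfies $g'\cdot\chi(e(a))>h$.
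For $\alpha,y\in\F_q$, define
$$
  \hat g(\alpha,y):=\frac1q\sum_{\beta\in\F_q}g'_{\alpha,\beta}\,(-1)^{\langle y,\beta\rangle},
  \qquad
  L:=\Bigl\{(\alpha,y):\hat g(\alpha,y)\ge\frac1{2\lambda}\Bigr\}.
$$
By Parseval's identity, $\sum_y\hat g(\alpha,y)^2\le1$ for each $\alpha$.
Thus $|L|\le4\lambda^2q$.
For a codeword as above,
$$
  \frac1q\sum_{\alpha}\hat g(\alpha,Q_a(\alpha))=\frac{g'\cdot\chi(e(a))}{m}>\frac1\lambda .
$$
Since $\hat g\le1$, more than $q/(2\lambda)$ values $\alpha$ satisfy $(\alpha,Q_a(\alpha))\in L$.
The choice of $q$ gives $q/(2\lambda)\ge2\lambda\sqrt{nq}\ge\sqrt{n|L|}$.
So the Guruswami--Sudan algorithm lists $Q_a$.
We keep the listed polynomials that have the form $Q_a$ with $a$ satisfying $\varphi$, and compare their codewords with the best string in $P_0$.
This proves Statement~1.

\proofsubparagraph*{The Regret.}
Give every element the interval $[0,1]$, so that $k=2m$.
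All solutions have the same midpoint cost, and $d(S_v,S_{v'})=\dist(v,v')$.
Hence $\OPT=\rad(P)$.

If $\varphi$ is unsatisfiable, then $P=P_0$ is closed under complementation, and $\OPT=m$.
Now let $a$ satisfy $\varphi$.
By \Cref{lem:code}, $e(a)$ is within distance $m/2$ of every codeword and of the all-zeros string, and within $(m+nq)/2$ of the all-ones string.
As $n/q\le1/\lambda$, we get
$$
  \OPT\le t_R:=\frac{m+nq}2+h\le\frac m2\Bigl(1+\frac3\lambda\Bigr).
$$
Therefore $m/t_R>2-6/\lambda$.
Finally, $q<32n\lambda^4$ and $6^9<2^{24}$ imply
$$
  k=2q^2<2^{11}n^2\lambda^8\le2^{-24}\lambda^9<(\lambda/6)^9 ,
$$
so $6/\lambda<k^{-1/9}$.
This gives a reduction from \textsc{Satisfiability} with the claimed gap.
For a constant factor $2-\varepsilon$, add dummy variables to $\varphi$ until $6/\lambda\le\varepsilon$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The meta-theorem of Grüne, Orlin, and Wulf places interval min-max regret on the second level of the polynomial hierarchy for every $\LOP$-complete nominal problem.
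We have located the approximation ratio at which this happens.
The ratio $2-\gamma/\sqrt k$ can be reached with an $\NP$ oracle for every constant $\gamma$, and the ratio $2-k^{-1/2+\delta}$ is $\Sigma_2^p$-hard for every $\delta>0$.
The threshold is the same for all $\LOP$-complete problems, however well or badly their nominal versions can be approximated.
For tractable nominal problems, the best general ratio lies between $2-k^{-1/9}$ and $2-1/(5k)$, unless $\PTIME=\NP$.

\subparagraph*{Limitations.}
Our bounds are stated in terms of the number of uncertain elements.
The whole universe of a hard instance may be polynomially larger, depending on the embedding for $\Lambda$.
\Cref{thm:fine} needs an assumption that is stronger than the non-collapse of the hierarchy.
The problem in \Cref{thm:tractable-hard} is artificial.
It rules out a general improvement of the constant $2$, but it gives no lower bound for shortest path, spanning tree, or assignment.

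\subparagraph*{Open questions.}
Does one of these three classical problems admit a constant ratio below $2$?
By \Cref{thm:tractable-hard}, such an algorithm would have to use more than the tractability of the nominal problem.
It also remains to find the right exponent between $1/9$ and $1$ for tractable problems in general.
Finally, the question from \cite{GOW26} about more than two levels is not addressed here, and it can be asked for approximation as well.

\end{document}
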